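\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Zb}{\overline{\mathbb Z}}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\g}{\mathfrak g}
\newcommand{\OO}{\mathcal O}
\begin{document}

\title{Three-Point Covers with Galois Groups of Lie Type\\ in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be a prime and let $\Sigma$ be an irreducible root system of rank at least two. We find three ramification indices prime to $p$ with the following property. For every prime $\ell$ dividing neither $p$ nor these indices, infinitely many finite simple groups of type $\Sigma$ in characteristic $\ell$ are Galois groups of covers of $\mathbb P^1$ over $\Fb_p$ branched at three points with these indices. It follows that a single Fermat curve over $\Fb_p$ has, for every $\ell\neq p$, \'etale Galois covers with infinitely many such groups. Nothing is assumed about their Sylow $p$-subgroups. The covers come from Frobenius-periodic points on the generic fiber of a deformation space at an auxiliary prime.

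\medskip
\noindent {\bf Key words:} tame fundamental group, finite simple group, deformation of representations, companions.

\noindent {\bf Mathematics Subject Classification:} 14H30, 11F80, 20D06.
\end{abstract}

\section*{Introduction}

Fix a prime $p$ and an algebraic closure $k$ of $\mathbb F_p$, and put $U=\mathbb P^1-\{0,1,\infty\}$. A \emph{three-point cover} is a connected finite \'etale Galois cover of $U_k$. Its \emph{signature} is the triple $(n_0,n_1,n_\infty)$ of its ramification indices, and it is \emph{tame} if $p\nmid n_0n_1n_\infty$. Over $\mathbb C$, a finite group occurs with a given signature exactly when it has three generators of orders $n_0,n_1,n_\infty$ with product $1$. By Grothendieck's specialization theorem \cite[XIII]{SGA1}, this condition is necessary for tame covers over $k$, and it is sufficient for groups of order prime to $p$. It is a long-standing problem to decide which groups of order divisible by $p$ occur. The same problem is open for the \'etale covers of any given projective curve of genus at least two. See \cite{PS} for a survey.

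We consider groups of Lie type. Let $\Sigma$ be an irreducible reduced root system and let $G$ be the split adjoint group with root system $\Sigma$. A finite simple group is \emph{of type $\Sigma$ in characteristic $\ell$} if it is the derived group of $G(\Fb_\ell)^F$ for a Steinberg endomorphism $F$. Twisted forms are thus included. Larsen, Lubotzky and Marion \cite{LLM} show that over $\mathbb C$, if $\Sigma$ has rank at least two, then most signatures occur with infinitely many groups of type $\Sigma$ in each large characteristic $\ell$. The question settled here is whether such signatures exist in characteristic $p$.

Grothendieck's theorem does not answer this question. It applies to no non-abelian simple group if $p=2$. It applies to no group $E_8(\ell^a)$ if $p\in\{2,3,5,7,11,13,19,31\}$, nor, for arbitrary $p$, if $\ell\equiv\pm1\bmod p$. The good reduction theorems of Raynaud \cite{Ra} and Obus \cite{Ob} require cyclic Sylow $p$-subgroups. Rigid local systems, such as those of Katz \cite{Ka} and Yun \cite{Yun}, give tame covers with groups of Lie type, but only finitely many for a given $\ell$ and a given signature. Bell, Booher, Chen and Liu \cite{BBCL} construct tame three-point covers with alternating and symmetric groups. Patching \cite{Stev} realizes a group on an open subset of the moduli space of curves, but the subset depends on the group. We prove the following.

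\begin{theorem}\label{main}
Suppose $\Sigma$ has rank at least two, and let $N\geq p$ be an integer. There are integers $n_0,n_1,n_\infty$, all of whose prime factors exceed $N$, with the following property. For every prime $\ell\nmid pn_0n_1n_\infty$, infinitely many finite simple groups of type $\Sigma$ in characteristic $\ell$ are Galois groups of three-point covers over $k$ of signature $(n_0,n_1,n_\infty)$.
\end{theorem}

The condition on the rank is necessary, because irreducible triples in $\mathrm{PGL}_2$ are rigid. The theorem does not solve the general problem above. It does not say which finite fields or twisted forms occur, and it does not treat every signature or every curve.

The proof uses an auxiliary prime $s\neq\ell$. The $s$-adic deformation space of a suitable $G$-local system with fixed local monodromy has positive dimension, and Frobenius acts on it. We find infinitely many points of its generic fiber whose periods are powers of $s$, up to a fixed factor. Their $\ell$-adic companions have essentially the same periods. But if the reductions modulo $\ell$ of a set of local systems have images of bounded order, then the prime-to-$\ell$ parts of their periods are bounded. So these reductions give arbitrarily large covers. Conditions at the branch points identify the Galois groups.

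Several ingredients are due to others. Frobenius-fixed lifts were constructed by de Jong \cite{dJ} from his conjecture, proved by Gaitsgory \cite{Ga}. They were studied further by Drinfeld \cite{Dr1} and Esnault--Kerz \cite{EK}, and for reductive groups by B\"ockle--Harris--Khare--Thorne \cite{BHKT}. The closest use of such lifts together with companions is by de Jong and Esnault \cite{dJE}, who produce an integral local system at every prime. Changing the prime, and forcing a large image by a local condition, are methods of Khare--Wintenberger \cite{KW} and Khare--Larsen--Savin \cite{KLS}. In \cite{KLS} the finite field is made large by increasing the ramification. Here the ramification stays fixed, and the comparison of periods is used instead. Starting from a principal $\mathrm{PGL}_2$ follows \cite{LLM} and Patrikis \cite{Pa}.

Theorem \ref{main} is proved in \S 1. We first deduce a consequence for other curves.

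\begin{corollary}
Suppose $\Sigma$ has rank at least two. There is an integer $n$ prime to $p$ such that, for every prime $\ell\neq p$, each of the following groups surjects onto infinitely many finite simple groups of type $\Sigma$ in characteristic $\ell$:

(i) the tame fundamental group of any smooth connected curve over $k$ with a nonconstant morphism to $U$;

(ii) the fundamental group of the Fermat curve $x^n+y^n=z^n$ over $k$, or of any smooth connected projective curve dominating it;

(iii) if $p\geq5$, a suitable open subgroup, independent of $\ell$, of the fundamental group of any hyperelliptic curve of genus at least two over $k$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} twice, to get two signatures with no prime factor in common. Let $n$ be the product of the six indices. Every $\ell\neq p$ is allowed for at least one of the two signatures.

A nonconstant morphism of curves induces a homomorphism of fundamental groups with open image. An open subgroup of index $d$ surjects onto every finite simple quotient of order greater than $d!$. This proves (i).

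The Fermat curve is an abelian three-point cover of signature $(n,n,n)$. Our covers pull back to \'etale covers of it by Abhyankar's lemma. They stay connected because their groups are perfect. With the preceding paragraph, this proves (ii).

By \cite{BT}, a hyperelliptic curve as in (iii) has a finite \'etale cover dominating any given projective curve over $k$. So (iii) follows from (ii).
\end{proof}

\section{Proof of Theorem \ref{main}}

The argument rests on Lemmas \ref{image}, \ref{companion} and \ref{deform}. We state them here and prove them in \S\S 2--4.

Let $\Pi$ be the tame fundamental group of $U_k$. For a power $q$ of $p$, let $\Pi_q$ be the tame fundamental group of $U_{\mathbb F_q}$. It is an extension of $\mathrm{Gal}(k/\mathbb F_q)$ by $\Pi$, and it is normal in $\Pi_p$. By \cite[XIII 2.12]{SGA1}, $\Pi$ is topologically generated by generators $\gamma_0,\gamma_1,\gamma_\infty$ of inertia groups with $\gamma_0\gamma_1\gamma_\infty=1$. For each $i\in\{0,1,\infty\}$, there is a lift $\varphi_i\in\Pi_q$ of the arithmetic Frobenius such that
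$$\varphi_i\gamma_i\varphi_i^{-1}=\gamma_i^q.$$
Let $j:U\to\mathbb P^1$ be the inclusion.

Regard $G$ as a group scheme over $\mathbb Z$. Let $\g$ be its Lie algebra, $T$ a split maximal torus, $W$ the Weyl group, $r\geq 2$ the rank and $h\geq3$ the Coxeter number. We have $\dim G=r(h+1)$. Both $h$ and the degree of the simply connected cover $\widetilde G\to G$ divide $|W|$.

A \emph{place} means a finite place $\lambda$ of $\Qb$ not above $p$. Let $\Qb_\lambda$ be the union of the completions at $\lambda$ of all number fields, $\Zb_\lambda$ its valuation ring, and $\Fb_\lambda$ its residue field. All representations of profinite groups are continuous.

By a theorem of Larsen and Pink \cite[Theorem 0.5]{LP}, there is a representation $V$ of $G$ on a free $\mathbb Z$-module of finite rank with the following property.
\begin{quote}
(LP) Let $\Gamma\subset G(\Fb_\ell)$ be a finite subgroup, for any prime $\ell$. Suppose every $\Gamma$-stable subspace of $V\otimes\Fb_\ell$ is $G$-stable. Then there is a Steinberg endomorphism $F$ such that the derived group $S$ of $G(\Fb_\ell)^F$ is simple and $S\subset\Gamma\subset G(\Fb_\ell)^F$.
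\end{quote}
An element of $T(\Qb)$ is \emph{regular} if no root takes the value $1$ on it. It is \emph{separating} if distinct weights of $V$ take distinct values on it.

A \emph{datum} $(q,t)$ consists of a power $q$ of $p$ and a triple $t=(t_0,t_1,t_\infty)$ in $T(\Qb)$ such that
\begin{itemize}
\item each $t_i$ is regular, of finite order $n_i$ prime to $6p|W|$;
\item $n_0$ is a prime, $q$ has order $h$ modulo $n_0$, and $t_0^q$ is $W$-conjugate to $t_0$;
\item $q\equiv1$ modulo $n_1$ and modulo $n_\infty$.
\end{itemize}
If $m$ is prime to $h$, then $(q^m,t)$ is again a datum. Let $K$ be either $\Qb_\lambda$, or $\Fb_\lambda$ with $\lambda\nmid n_0n_1n_\infty$. A representation $\rho:\Pi_q\to G(K)$ is \emph{of type $t$} if $\rho(\gamma_i)$ is conjugate to the image of $t_i$ in $G(K)$ for each $i$. A representation into $G(\Zb_\lambda)$ is of type $t$ if it is so over $\Qb_\lambda$. If $\lambda\nmid n_0n_1n_\infty$, its reduction is then also of type $t$, since the $\rho(\gamma_i)$ have orders prime to $\lambda$.

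\begin{lemma}\label{image}
Let $(q,t)$ be a datum and let $\rho:\Pi_q\to G(K)$ be of type $t$.

(i) No proper closed subgroup of $G_K$ contains both $\rho(\Pi_q)$ and a maximal torus.

(ii) If $|W|$ is invertible in $K$, then $\rho(\Pi)$ fixes no nonzero vector of $\g_K$ and lies in no proper parabolic subgroup.

(iii) If $K=\Qb_\lambda$, then the Zariski closure of $\rho(\Pi_q)$ has semisimple identity component.

(iv) If $K=\Fb_\lambda$ and $t_1$ is separating, then $\rho(\Pi)$ is a finite simple group of type $\Sigma$ in the characteristic of $K$.
\end{lemma}

\begin{lemma}\label{companion}
Let $(q,t)$ be a datum, let $\rho:\Pi_q\to G(\Qb_\lambda)$ be of type $t$, and let $\lambda'$ be a place. There is a representation $\rho':\Pi_q\to G(\Zb_{\lambda'})$ of type $t$ with the following properties.

(i) The geometric Frobenius has the same eigenvalues on $H^1(\mathbb P^1_k,j_*\Ad\rho)$ and on $H^1(\mathbb P^1_k,j_*\Ad\rho')$. These are $r(h-2)$ algebraic numbers of complex absolute value $q^{1/2}$.

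(ii) For any $\psi\in\Pi_p$, the character of $\Ad\rho|_\Pi$ is invariant under conjugation by $\psi$ if and only if the character of $\Ad\rho'|_\Pi$ is.
\end{lemma}

We call $\rho'$ a \emph{companion} of $\rho$ at $\lambda'$.

Let $\iota:\mathrm{PGL}_2\to G$ be a principal homomorphism over $\mathbb Q$ taking the diagonal torus into $T$. Under $\iota$, the Lie algebra $\g$ is a direct sum of $r$ representations $\mathrm{Sym}^{2e}\otimes\det^{-e}$ with $1\leq e\leq h-1$. Fix $N_0\geq\max(N,|W|,2h)$ such that $\iota$ and this decomposition are defined over $\mathbb Z[1/N_0!]$, and the Killing form is perfect over that ring. A prime is \emph{large} if it exceeds $N_0$.

\begin{lemma}\label{deform}
Let $(q,t)$ be a datum, let $\varphi\in\Pi_q$ lift the arithmetic Frobenius, and let $\lambda$ be a place above a large prime $s$, which may divide $n_0n_1n_\infty$. Let $\bar\rho:\Pi_q\to G(\Fb_\lambda)$ be a representation such that

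(a) $\bar\rho(\Pi)$ fixes no nonzero vector of $\g$ and lies in no proper parabolic subgroup;

(b) each $\bar\rho(\gamma_i)$ has order prime to $|W|$, has an $r$-dimensional fixed space in $\g$, and has semisimple part conjugate to the reduction of $t_i$.

\noindent Let $\OO\subset\Zb_\lambda$ be the integer ring of a sufficiently large finite extension of $\mathbb Q_s$. There are a power series ring $R$ over $\OO$ in $r(h-2)$ variables, an $\OO$-automorphism $\sigma$ of $R$, and a lift $\Pi\to G(R)$ of $\bar\rho|_\Pi$ with the properties below. A \emph{point} is a local $\OO$-homomorphism to $\Zb_\lambda$. We write $\rho_x$ for the specialization of the lift at a point $x$, and we put
$$R_m=R/(\sigma^m(f)-f:\ f\in R)\qquad(m\geq1).$$

(i) $R_m$ is nonzero, finite and flat over $\OO$. For each point $x$ of $R_m$, the representation $\rho_x$ extends to $\Pi_{q^m}$, and $\rho_x(\gamma_i)$ is conjugate to $t_i$ in $G(\Qb_\lambda)$. Every lift $\Pi_q\to G(\OO)$ of $\bar\rho$ of type $t$ arises, up to conjugacy, from an $\OO$-valued point of $R_1$.

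(ii) The representation $\rho_{\sigma x}$ is conjugate to $\gamma\mapsto\rho_x(\varphi\gamma\varphi^{-1})$. There is a constant $C$ such that at most $C$ points $x$ of $R$ give the same character of $\Ad\rho_x|_\Pi$.

(iii) At a point $x$ of $R_m$, the tangent space of $R[1/s]$ is $H^1(\mathbb P^1_k,j_*\Ad\rho_x)$, and $\sigma^m$ acts on it as the geometric Frobenius of $\mathbb F_{q^m}$.
\end{lemma}

By Lemma \ref{image} (ii), conditions (a) and (b) hold if $s\nmid n_0n_1n_\infty$ and $\bar\rho$ is of type $t$.

We also use the following observation.
\begin{quote}
$(*)$ If $\alpha\in\Qb^*$ is not a root of unity, then there are places $\lambda$ of arbitrarily large residue characteristic such that $\alpha^m\equiv1\bmod\lambda$ for some positive $m\equiv1\bmod h$.
\end{quote}
Indeed, otherwise the pairs $(\alpha^m,1-\alpha^m)$ would give infinitely many solutions of $x+y=1$ in a finitely generated subgroup of $\mathbb Q(\alpha)^*$. This contradicts the finiteness theorem for unit equations.

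\begin{proposition}\label{exist}
There is a datum $(q,t)$ such that $t_1$ is separating, all prime factors of $n_0n_1n_\infty$ are large, and there is a representation $\Pi_q\to G(\Qb_\lambda)$ of type $t$ for some place $\lambda$.
\end{proposition}

\begin{proof}
We first arrange everything except that $t_1$ be separating. Choose a large prime $n$ and a power $q_0$ of $p$ with $q_0\equiv1\bmod n$. By Zsigmondy's theorem, for all sufficiently large $a$ there is a prime $n_0$ modulo which $q_0$ has order $ah$. Then $n_0>ah$, and $q=q_0^a$ has order $h$ modulo $n_0$.

A Coxeter element $w$ has an eigenvector in $X_*(T)\otimes\mathbb Z[\zeta_h]$, with eigenvalue a primitive $h$-th root of unity $\zeta_h$, on which no root vanishes. Reduce it by the homomorphism $\mathbb Z[\zeta_h]\to\mathbb F_{n_0}$ with $\zeta_h\mapsto q$. For $a$ sufficiently large, $n_0$ is large and no root vanishes on the reduction. We get a regular element $t_0\in T(\Qb)$ of order $n_0$ with $w(t_0)=t_0^q$.

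Let $\lambda$ lie above $n_0$, and let $\theta$ be a character of $\mathbb F_q^*$ of order $n$. Consider the hypergeometric $\Qb_\lambda$-sheaf with parameters $(1,1;\theta,\theta^2)$. By \cite[8.4.2]{Ka}, it is lisse and tame of rank two on $U_{\mathbb F_q}$. Its local monodromy is unipotent at $0$, has the characters $\theta,\theta^2$ at $\infty$, and is a pseudoreflection of order $n$ at $1$. Let $\tau:\Pi_q\to\mathrm{GL}_2(\Fb_\lambda)$ be a reduction of it.

The restriction $\tau|_\Pi$ is irreducible. Otherwise one of its two characters would be trivial on $\gamma_0$ and $\gamma_1$ but not on $\gamma_\infty$. In particular $\tau(\Pi)$ is not cyclic, so $\tau(\gamma_0)\neq1$. Hence $\tau(\Pi)$ contains nontrivial unipotent elements $u,u'$ with distinct fixed lines.

Let $\bar\rho$ be the composite of $\tau$ with $\mathrm{GL}_2\to\mathrm{PGL}_2$ and $\iota$. For $0<2e<n_0$, the fixed space of $u$ in $\mathrm{Sym}^{2e}$ is the $2e$-th power of its fixed line, and likewise for $u'$. So $\bar\rho(\gamma_0)$ has an $r$-dimensional fixed space in $\g$, and $\bar\rho(\Pi)$ fixes no nonzero vector. The elements $\iota(u)$ and $\iota(u')$ are regular unipotent. Each lies in a unique Borel subgroup, and these two Borel subgroups are opposite. A parabolic subgroup containing $\bar\rho(\Pi)$ contains both of them, so it is $G$.

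The elements $\bar\rho(\gamma_1)$ and $\bar\rho(\gamma_\infty)$ are conjugate to the reductions of elements $t_1$ and $t_\infty$ of the form $\iota(\mathrm{diag}(\zeta,1))$, with $\zeta$ of order $n$. These are regular because $n>h$. The reduction of $t_0$ is $1$, and $\bar\rho(\gamma_0)$ is unipotent of order $n_0$. So $(q,t)$ is a datum and $\bar\rho$ satisfies (a) and (b). Lemma \ref{deform} (i) gives a representation $\rho:\Pi_q\to G(\Qb_\lambda)$ of type $t$.

Now we modify $t_1$. By $(*)$ with $\alpha=q$, there are arbitrarily large primes $s$ such that $q^m\equiv1\bmod s$ for some $m\equiv1\bmod h$. Take one with $s>nn_0$. If $s$ is sufficiently large, then the differences of distinct weights of $V$ define hyperplanes in $T[s]\cong\mathbb F_s^r$ which do not cover it. So there is a separating element $v$ of order $s$. The element $t_1v$ is regular and separating, since $t_1$ and $v$ have coprime orders. Thus $(q^m,(t_0,t_1v,t_\infty))$ is a datum.

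Take a companion of $\rho$ at a place above $s$, reduce it, and restrict it to $\Pi_{q^m}$. The result is of type $t$. Since $v$ reduces to $1$, it satisfies (a) and (b) for the new datum. Apply Lemma \ref{deform} (i) again.
\end{proof}

From now on, fix $(q,t)$ as in Proposition \ref{exist}. This choice does not depend on $\ell$.

\begin{proposition}\label{periodic}
There are arbitrarily large primes $s$ for which there exist a place $\lambda\mid s$, a representation $\bar\rho:\Pi_q\to G(\Fb_\lambda)$ of type $t$, and an integer $m$ prime to $h$, such that the set
$$P=\bigcup_{a\geq0}\{\text{points of }R_{ms^a}\}$$
is infinite. Here $R$ is the ring attached to $\bar\rho$ by Lemma \ref{deform}.
\end{proposition}

\begin{proof}
Start with the representation in Proposition \ref{exist}. Since $h\geq3$, there is at least one eigenvalue $\alpha$ as in Lemma \ref{companion} (i). It is not a root of unity. By $(*)$, choose a place $\lambda$ above an arbitrarily large prime $s\nmid n_0n_1n_\infty$, and $m\equiv 1\bmod h$, with $\alpha^m\equiv1\bmod\lambda$. Let $\rho$ be a companion at $\lambda$ and let $\bar\rho$ be its reduction. We may assume that $\rho$ takes values in $G(\OO)$.

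Put $A_a=R_{ms^a}$. Since $ms^a$ is prime to $h$, the pair $(q^{ms^a},t)$ is a datum. By Lemmas \ref{companion} (i) and \ref{deform} (iii), $\sigma^{ms^a}-1$ is invertible on the tangent space of $R[1/s]$ at every point of $A_a$. Hence $A_a[1/s]$ is reduced, and the rank of $A_a$ over $\OO$ is its number of points.

Suppose $P$ is finite. Then the surjections $A_{a+1}\to A_a$ of finite free $\OO$-modules are isomorphisms for all sufficiently large $a$. Let $\mathfrak p\subset R$ be the kernel of the point given by $\rho$. It is $\sigma$-stable. The cotangent module of $A_a$ at this point is
$$\mathrm{coker}\big(\sigma^{ms^a}-1:\ \mathfrak p/\mathfrak p^2\to\mathfrak p/\mathfrak p^2\big).$$
Its length is the valuation of $\det(\sigma^{ms^a}-1)$, which is finite, and which must therefore be eventually constant. But the eigenvalues of $\sigma$ on $\mathfrak p/\mathfrak p^2$ are integral, $\alpha$ is one of them, and $\alpha^{ms^a}\to1$ in $\Qb_\lambda$. So the valuation tends to infinity, a contradiction.
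\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n_i$ be the order of $t_i$. Let $\ell\nmid pn_0n_1n_\infty$ be a prime and let $\lambda'$ be a place above it. Apply Proposition \ref{periodic} with $s\neq\ell$.

For $x\in P$, choose $a=a(x)$ such that $x$ is a point of $R_{ms^a}$. Then $\rho_x$ extends to a representation of $\Pi_{q^{ms^a}}$ of type $t$. Let $\rho'_x$ be a companion at $\lambda'$, and let $S_x$ be the image of $\Pi$ under its reduction. By Lemma \ref{image} (iv), $S_x$ is a finite simple group of type $\Sigma$ in characteristic $\ell$. The surjection $\Pi\to S_x$ defines a three-point cover of signature $(n_0,n_1,n_\infty)$. It remains to show that the orders of the $S_x$ are unbounded.

Suppose they are at most $B$. Let $\Delta$ be the intersection of the open subgroups of $\Pi$ of index at most $B$. It is open and characteristic, since $\Pi$ is finitely generated. Let $\overline\Pi$ be the quotient of $\Pi$ by the kernel of the map from $\Delta$ to its maximal pro-$\ell$ quotient. Each $\rho'_x(\Delta)$ has trivial reduction, so it is a pro-$\ell$ group. Hence each $\rho'_x|_\Pi$ factors through $\overline\Pi$.

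The group $\overline\Pi$ is finitely generated and virtually pro-$\ell$. So $\mathrm{Aut}(\overline\Pi)$ is a virtually pro-$\ell$ profinite group \cite[Theorem 5.7]{DDMS}. Choose a positive multiple $e$ of $m$ such that conjugation by $\varphi^e$ topologically generates a pro-$\ell$ subgroup of $\mathrm{Aut}(\overline\Pi)$. Since $s\neq\ell$, the same subgroup is topologically generated by $\varphi^{es^a}$ for every $a$.

The character of $\Ad\rho'_x|_\Pi$ is invariant under $\varphi^{es^{a(x)}}$, because this element lies in the group on which $\rho'_x$ is defined. The stabilizer of a continuous character is closed. So the character is invariant under $\varphi^e$. By Lemma \ref{companion} (ii), so is the character of $\Ad\rho_x|_\Pi$.

By Lemma \ref{deform} (ii), the orbit of $x$ under $\sigma^e$ has at most $C$ elements. Thus every $x\in P$ is a point of the finite $\OO$-algebra $R_{e\cdot C!}$. This contradicts Proposition \ref{periodic}.
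\end{proof}

\section{Proof of Lemma \ref{image}}

We need a well-known property of Coxeter elements.

\begin{lemma}\label{coxeter}
Suppose $w\in W$ has an eigenvalue $\zeta$ of order $h$ on $X_*(T)\otimes\mathbb C$. Then $w$ fixes no nonzero vector and lies in no proper reflection subgroup of $W$.
\end{lemma}

\begin{proof}
We use three facts about a finite reflection group, from \cite[3.4 and 4.2]{Sp}. An integer is the order of an eigenvalue of some element if and only if it divides one of the degrees. The maximal $\zeta$-eigenspaces are conjugate, and their dimension is the number of degrees divisible by the order of $\zeta$. If an element has a $\zeta$-eigenvector lying on no reflecting hyperplane, then its eigenvalues are the $\zeta^{1-d}$, where $d$ runs over the degrees.

The degrees of $W$ lie in $[2,h]$, and $h$ occurs once. So the $\zeta$-eigenspace of $w$ is a line, conjugate to that of a suitable power of a Coxeter element. It lies on no reflecting hyperplane. The third fact now shows that $1$ is not an eigenvalue of $w$.

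Let $W'\subset W$ be a reflection subgroup containing $w$. By the first fact, its degrees lie in $[1,h]$. By the third fact, they agree with the degrees of $W$ modulo $h$, with multiplicities. So the two groups have the same degrees, and hence the same order.
\end{proof}

\begin{proof}[Proof of Lemma \ref{image}]
Put $g_i=\rho(\gamma_i)$. It is regular semisimple of order prime to $|W|$, so its centralizer is connected \cite[II 4]{SS} and is a maximal torus $T_i$. Since $g_1^q=g_1$, we have
$$\rho(\varphi_1)\in T_1.$$
The element $\rho(\varphi_0)$ conjugates $g_0$ to $g_0^q$. It therefore normalizes $T_0$ and defines an element $w$ of the Weyl group. This element has the eigenvalue $q$ on $X_*(T_0)\otimes\mathbb F_{n_0}$. Since $n_0\nmid|W|$, it has a complex eigenvalue of order $h$. So Lemma \ref{coxeter} applies to $w$.

(i) Let $H$ be a reduced closed subgroup containing $\rho(\Pi_q)$ and a maximal torus of $G_K$. By the conjugacy of maximal tori in $H^\circ$, the group $H/H^\circ$ is a subquotient of $W$. Hence each $g_i$ lies in $H^\circ$. Being semisimple, $g_i$ lies in a maximal torus of $H^\circ$, which must be $T_i$. So $H^\circ$ contains $\rho(\Pi)$ and $\rho(\varphi_1)$, and therefore all of $\rho(\Pi_q)$.

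The Weyl group of $(H^\circ,T_0)$ is thus a reflection subgroup containing $w$. By Lemma \ref{coxeter} it is all of $W$. The maximal reductive quotient of $H^\circ$ has two roots for each reflection in its Weyl group, so its dimension is $\dim G$. Hence $H=G_K$.

(ii) The elements $\varphi_0$ and $\varphi_1$ differ by an element of $\Pi$, so they act in the same way on $\g_K^\Pi$. This space lies in $\mathrm{Lie}\,T_1$, on which $\varphi_1$ acts trivially. Hence it lies in $(\mathrm{Lie}\,T_0)^w$. The latter is zero by Lemma \ref{coxeter}, because the order of $w$ is invertible in $K$.

Recall that a subgroup is $G$-completely reducible if, whenever it lies in a parabolic subgroup, it lies in a Levi subgroup of that parabolic. By (i), the Zariski closure of $\rho(\Pi_q)$ has this property. The property passes to closed normal subgroups \cite[Theorem 3.10]{BMR}. So if $\rho(\Pi)$ lay in a proper parabolic subgroup, it would lie in a proper Levi subgroup. It would then fix the Lie algebra of the connected center of that Levi subgroup, which is impossible.

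(iii) Let $H$ be the Zariski closure. If its unipotent radical were nontrivial, then $H$ would lie in a proper parabolic subgroup by the Borel--Tits theorem, contradicting (i). So $H^\circ$ is reductive. The normalizer of its connected center $Z$ contains $H$ and a maximal torus. By (i), $Z$ is normal in $G_K$, and hence trivial.

(iv) The values of the weights of $V$ on $t_1$ are distinct roots of unity of order prime to $\lambda$. They stay distinct in $\Fb_\lambda$. So every $g_1$-stable subspace of $V\otimes\Fb_\lambda$ is $T_1$-stable. By (i), the stabilizer of any $\rho(\Pi_q)$-stable subspace is therefore $G_K$. By (LP), we have
$$S\subset\rho(\Pi_q)\subset G(\Fb_\lambda)^F,$$
where $S$ is the derived group of $G(\Fb_\lambda)^F$ and is simple.

The index of $S$ in $G(\Fb_\lambda)^F$ divides the degree of $\widetilde G\to G$, apart from factors $2$ and $3$ for a few groups over the smallest fields. So it is prime to the $n_i$, and each $g_i$ lies in $S$. Thus $\rho(\Pi)$ is a nontrivial subgroup of $S$ normalized by $S$. It equals $S$.
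\end{proof}

\section{Proof of Lemma \ref{companion}}

Two lisse sheaves on $U_{\mathbb F_q}$ are called compatible if, at every closed point, their Frobenius characteristic polynomials are the same element of $\Qb[X]$. We use the following theorems.

(1) An irreducible lisse sheaf whose determinant has finite order is pure of weight $0$ \cite[VII.6]{Laf}. A lisse sheaf $\mathcal A$ that is pure of weight $0$ is geometrically semisimple, $H^1_c(U_k,\mathcal A)$ has weights at most $1$, and $H^1(\mathbb P^1_k,j_*\mathcal A)$ is pure of weight $1$ \cite{D2}.

(2) The pro-semisimple completion of $\pi_1(U_{\mathbb F_q})$, together with its Frobenius classes, is independent of the place \cite[Theorem 1.4.1]{Dr2}. In particular, let $\rho:\pi_1(U_{\mathbb F_q})\to G(\Qb_\lambda)$ be such that the Zariski closure of its image has semisimple identity component. Then there is $\rho':\pi_1(U_{\mathbb F_q})\to G(\Qb_{\lambda'})$ such that $\xi\circ\rho$ and $\xi\circ\rho'$ are compatible for every representation $\xi$ of $G_{\Qb}$.

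(3) Compatible sheaves have the same character on the local Weil group at each of $0,1,\infty$ \cite[9.8]{D1}.

(4) A representation of a profinite group in $G(\Qb_{\lambda'})$ is conjugate to one with values in $G(\OO')$, for the integer ring $\OO'$ of some finite extension \cite[Theorem 4.8]{BHKT}.

\medskip
By Lemma \ref{image} (iii), we may take $\rho'$ as in (2). By (4), we may assume it is integral. Wild inertia has finite image under $\rho'$. By (3), it acts trivially in every $\xi\circ\rho'$, so $\rho'$ factors through $\Pi_q$. Again by (3), the semisimple part of $\rho'(\gamma_i)$ is conjugate to $t_i$. The unipotent part lies in the connected centralizer of the semisimple part, which is a torus. So it is trivial, and $\rho'$ is of type $t$.

By Lemma \ref{image} (iii), the irreducible constituents of $\Ad\rho$ and $\Ad\rho'$ have determinants of finite order. So both sheaves are pure of weight $0$.

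(i) By Lemma \ref{image} (ii) and duality, $j_*\Ad\rho$ has no $H^0$ and no $H^2$. Its Euler characteristic is $3r-\dim G$. So its $H^1$ has dimension $r(h-2)$, and its $L$-function is the reversed characteristic polynomial of Frobenius on $H^1$. The same holds for $\rho'$. The Euler factors agree on $U$ by (2). They agree at $0,1,\infty$ by (3), since inertia acts through a finite group. Together with (1), this proves (i).

(ii) Let $\mathcal A$ and $\mathcal B$ be representations of $\Pi_q$ that are pure of weight $0$. By (1) and the trace formula, $\dim\mathrm{Hom}_\Pi(\mathcal A,\mathcal B)$ is the number of poles of $L(U_{\mathbb F_q},\mathcal A^\vee\otimes\mathcal B,X)$ on the circle $|X|=q^{-1}$, counted with multiplicity. It is therefore unchanged when $\mathcal A$ and $\mathcal B$ are replaced by compatible sheaves. By semisimplicity, $\mathcal A|_\Pi\cong\mathcal B|_\Pi$ if and only if
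$$\dim\mathrm{End}_\Pi(\mathcal A)=\dim\mathrm{Hom}_\Pi(\mathcal A,\mathcal B)=\dim\mathrm{End}_\Pi(\mathcal B).$$
Apply this to $\mathcal A=\Ad\rho$ and its conjugate $\mathcal B$ by $\psi$. Conjugation by $\psi$ permutes the Frobenius classes in $\Pi_q$, so $\mathcal B$ is compatible with the conjugate of $\Ad\rho'$. This proves (ii). \qed

\section{Proof of Lemma \ref{deform}}

Deformation rings of curves with prescribed local monodromy are shown to be smooth for $\mathrm{GL}_n$ in \cite{Fu}. The finiteness and flatness argument below is that of de Jong \cite{dJ}, in the form given for reductive groups in \cite[\S5]{BHKT}. We give the details because our local conditions must allow a unipotent element to deform to a semisimple one.

Let $\pi$ be a uniformizer of $\OO$ and let $\mathbb F$ be its residue field. We take $\OO$ large enough that $\bar\rho$ and the $t_i$ are defined over $\mathbb F$ and $\OO$, respectively. Put $\bar g_i=\bar\rho(\gamma_i)$. Let $A$ run over the complete noetherian local $\OO$-algebras with residue field $\mathbb F$, and put $\widehat G(A)=\ker(G(A)\to G(\mathbb F))$.

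Lifts $\Pi\to G(A)$ of $\bar\rho|_\Pi$ correspond to triples $(g_0,g_1,g_\infty)$ lifting $(\bar g_0,\bar g_1,\bar g_\infty)$ with product $1$. Indeed, $\Pi$ is a quotient of the free profinite group $\widehat F_2$ by the specialization map. Let $\Delta=\ker\bar\rho|_\Pi$, and let $\Delta'$ be its inverse image in $\widehat F_2$. The specialization theorem \cite[XIII]{SGA1}, applied to the tame cover defined by $\Delta$, shows that $\Delta'\to\Delta$ is an isomorphism on maximal pro-$s$ quotients. A triple defines a homomorphism $\widehat F_2\to G(A)$ taking $\Delta'$ into the pro-$s$ group $\widehat G(A)$. So this homomorphism factors through $\Pi$.

The isogeny $\widetilde G\to G$ is \'etale over $\OO$. If the reduction of $g\in G(A)$ has order prime to $|W|$, then $g$ has a unique lift $\tilde g\in\widetilde G(A)$ whose reduction has order prime to $|W|$. Let $\chi(g)\in A^r$ be the vector of values of the fundamental Weyl characters at $\tilde g$. The map $\chi$ is invariant under conjugation. Moreover
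$$\chi(g^q)=\Psi_q(\chi(g))$$
for a polynomial map $\Psi_q$ with integer coefficients. Put $c_i=\chi(t_i)\in\OO^r$. By the definition of a datum, $\Psi_q(c_i)=c_i$. By (b), $c_i$ reduces to $\chi(\bar g_i)$.

Let $D^\square(A)$ be the set of lifts $\rho:\Pi\to G(A)$ of $\bar\rho|_\Pi$ with $\chi(\rho(\gamma_i))=c_i$ for all $i$, and put $D(A)=D^\square(A)/\widehat G(A)$.

\begin{proposition}\label{smooth}
The group $\widehat G$ acts freely on $D^\square$, and $D$ is represented by a power series ring $R$ over $\OO$ in $r(h-2)$ variables.
\end{proposition}

\begin{proof}
By (b), each $\bar g_i$ is a regular element of $G$. By \cite[Theorem 1.5]{St}, the map $\chi$ is smooth at $\bar g_i$. So the formal scheme $C_i$ of lifts $g$ of $\bar g_i$ with $\chi(g)=c_i$ is formally smooth over $\OO$, of relative dimension $\dim G-r$. Its tangent space contains $(1-\Ad\bar g_i)\g$, and the two have the same dimension by (b). So they are equal.

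The differential of the product map $C_0\times C_1\times C_\infty\to\widehat G$ has image
$$(1-\Ad\bar g_0)\g+\Ad\bar g_0\,(1-\Ad\bar g_1)\g+\Ad(\bar g_0\bar g_1)\,(1-\Ad\bar g_\infty)\g.$$
A vector orthogonal to this space for the Killing form is fixed by $\bar g_0$ and $\bar g_1$. It is zero by (a). So the product map is formally smooth, and its fiber $D^\square$ is formally smooth of relative dimension $2\dim G-3r$.

By (a), the differential of the orbit map of $\widehat G$ is injective. Choose a formally smooth closed formal subscheme $\mathrm{Spf}\,R\subset D^\square$ whose tangent space is complementary to the image. Then $\widehat G\times\mathrm{Spf}\,R\to D^\square$ is an isomorphism. So $R$ represents $D$, and it has relative dimension $\dim G-3r=r(h-2)$.
\end{proof}

The inclusion $\mathrm{Spf}\,R\subset D^\square$ gives the lift $\Pi\to G(R)$.

\begin{lemma}\label{constant}
Let $\mathbb F'$ be a finite extension of $\mathbb F$, and let $y:R\to\mathbb F'[[z]]$ be a local $\OO$-homomorphism. Suppose that for each $\gamma\in\Pi$, the characteristic polynomial of $\Ad\rho_y(\gamma)$ has coefficients in $\mathbb F'$. Then $y$ kills the maximal ideal of $R$.
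\end{lemma}

\begin{proof}
Put $b=(\rho_y(\gamma_0),\rho_y(\gamma_1))$ and $\bar b=(\bar g_0,\bar g_1)$. Over an algebraic closure of $\mathbb F'((z))$, the representations $\Ad\rho_y$ and $\Ad\bar\rho|_\Pi$ have the same characteristic polynomials, hence the same semisimplification. So $b$ and $\bar b$ have the same image in $\mathrm{GL}(\g)^2/\!/\mathrm{GL}(\g)$. The morphism
$$G^2/\!/G\longrightarrow\mathrm{GL}(\g)^2/\!/\mathrm{GL}(\g)$$
is finite \cite[Theorem 1.1]{Ma}. Hence the image of $b$ in $(G^2/\!/G)(\mathbb F'[[z]])$ is constant, and it equals the image of $\bar b$.

By (a) and \cite[\S16]{Ri}, the point $\bar b$ is stable for conjugation. So the fiber of $G^2\to G^2/\!/G$ through $\bar b$ is, as a set, the closed orbit $G\cdot\bar b$. Since $\mathbb F'[[z]]$ is reduced, $b$ is a point of this orbit. The orbit map is \'etale by (a). By Hensel's lemma, $b$ is conjugate to $\bar b$ by an element congruent to $1$ modulo $z$. The isomorphism $\widehat G\times\mathrm{Spf}\,R\cong D^\square$ now shows that $y$ is the constant point.
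\end{proof}

\begin{proof}[Proof of Lemma \ref{deform}]
Choose a lift $f\in G(\OO)$ of $\bar\rho(\varphi)$, and put
$$(\sigma\rho)(\gamma)=f^{-1}\rho(\varphi\gamma\varphi^{-1})f.$$
The element $\varphi\gamma_i\varphi^{-1}$ is conjugate to $\gamma_i^q$ in $\Pi$, and $\Psi_q(c_i)=c_i$. So $\sigma$ defines a map $D\to D$, which does not depend on $f$. For artinian $A$, it is injective on the finite set $D(A)$. Hence it comes from an automorphism of $R$.

A class $[\rho]\in D(A)$ is fixed by $\sigma^m$ if and only if there is a lift $f_m\in G(A)$ of $\bar\rho(\varphi^m)$ such that
$$\rho(\varphi^m\gamma\varphi^{-m})=f_m\rho(\gamma)f_m^{-1}\qquad(\gamma\in\Pi).$$
Such an $f_m$ is unique by Proposition \ref{smooth}. Since $\Pi_{q^m}=\Pi\rtimes\overline{\langle\varphi^m\rangle}$, this condition says that $\rho$ extends to a lift of $\bar\rho|_{\Pi_{q^m}}$. In particular, the lift over $R_m$ extends to $\Pi_{q^m}$.

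(i) We use de Jong's conjecture, proved by Gaitsgory \cite{Ga}: if $X$ is a smooth curve over a finite field of characteristic $p$, and $\mathbb F'$ is a finite field of odd characteristic different from $p$, then every representation $\pi_1(X)\to\mathrm{GL}_n(\mathbb F'((z)))$ has finite image on the geometric fundamental group.

Suppose $R_m/\pi$ has positive dimension. Normalizing a one-dimensional integral quotient gives a local homomorphism $y:R_m\to\mathbb F'[[z]]$ which does not kill the maximal ideal. By de Jong's conjecture, $\Ad\rho_y(\Pi)$ is finite. The eigenvalues of its elements are then roots of unity, so their characteristic polynomials have coefficients in $\mathbb F'$. This contradicts Lemma \ref{constant}. Thus $R_m/\pi$ is artinian, and $R_m$ is finite over $\OO$.

Write $R=\OO[[X_1,\ldots,X_d]]$. Then $R_m$ is defined by the $d$ elements $\sigma^m(X_i)-X_i$ of the maximal ideal. Together with $\pi$ they form a system of parameters of the regular local ring $R$, and hence a regular sequence. So $R_m$ is nonzero and flat over $\OO$.

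At any point $x$, we have $\chi(\rho_x(\gamma_i))=\chi(t_i)$. So the semisimple part of $\rho_x(\gamma_i)$ is conjugate to $t_i$ in $G(\Qb_\lambda)$. Since $t_i$ is regular, the unipotent part is trivial.

Conversely, let $\rho:\Pi_q\to G(\OO)$ be a lift of $\bar\rho$ of type $t$. The canonical lifts of $\rho(\gamma_i)$ and $t_i$ to $\widetilde G$ are their unique lifts of order $n_i$, so they are conjugate over $\Qb_\lambda$. Hence $\rho|_\Pi\in D^\square(\OO)$, and its class is fixed by $\sigma$.

(ii) The first assertion is the definition of $\sigma$. For $\gamma\in\Pi$, take the characteristic polynomial of $\gamma$ on $\g\otimes R/\pi$ and subt.ract that of $\Ad\bar\rho(\gamma)$. Let $\mathfrak a\subset R/\pi$ be the ideal generated by the coefficients of all these differences. By Lemma \ref{constant}, $(R/\pi)/\mathfrak a$ is artinian. Let $C$ be its dimension over $\mathbb F$.

Let $x$ be a point with values in the integer ring $\OO'$ of a finite extension. Form the quotient $B$ of $R\otimes_\OO\OO'$ by setting every coefficient of every such characteristic polynomial equal to its value at $x$. Modulo the maximal ideal of $\OO'$, the ring $B$ has dimension $C$. By completeness, it is generated by $C$ elements as an $\OO'$-module. Each point with the same character as $x$ gives an $\OO'$-homomorphism $B\to\Zb_\lambda$. There are at most $C$ of these.

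(iii) By Proposition \ref{smooth}, the tangent space at $x$ consists of the classes of the cocycles $c:\Pi\to\g_{\Qb_\lambda}$ such that each $c(\gamma_i)$ lies in the kernel of $d\chi$ at $\rho_x(\gamma_i)$. Since $\rho_x(\gamma_i)$ is regular semisimple, this kernel is $(1-\Ad\rho_x(\gamma_i))\g$. So the tangent space is the space of classes whose restrictions to the three inertia groups vanish. This is $H^1(\mathbb P^1_k,j_*\Ad\rho_x)$.

To compute $\sigma^m$ near $x$, we may use $\rho_x(\varphi^m)$ as the lift of $\bar\rho(\varphi^m)$. Then $\sigma^m$ takes $c$ to the cocycle
$$\gamma\longmapsto\Ad\rho_x(\varphi^{-m})\,c(\varphi^m\gamma\varphi^{-m}).$$
This is the action of $\varphi^{-m}$, which is the geometric Frobenius of $\mathbb F_{q^m}$.
\end{proof}

\end{document}
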